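\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Example}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cdeg}{\operatorname{cdeg}}

\begin{document}

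\title[Toric residues of partition matrices]{A short proof of the
Khetan--Soprounov theorem on toric residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric residues, semi-ample degrees, mixed subdivisions,
combinatorial degree}
\subjclass[2020]{Primary 14M25; Secondary 52B20, 32A27}

\begin{abstract}
Khetan and Soprounov attached a determinant to compatible partitions of the
lattice points of $n+1$ polytopes in $\R^n$. They proved that its toric
residue is an integer, the combinatorial degree of a canonical coloring. We
give a short proof. Written as a sum over the common zeros of $n$ of the
polynomials, the residue does not involve the remaining one, so it is
constant. Degenerating to binomials evaluates the constant as a signed number
of mixed cells, and a straight-line homotopy identifies this number with the
combinatorial degree.
\end{abstract}

\maketitle

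\section{Introduction}

The toric residue was introduced by Cox \cite{Cox} for $n+1$ sections of one
ample line bundle on an $n$-dimensional toric variety. Cattani, Cox, and
Dickenstein \cite{CCD} allowed the bundles to differ, and expressed the toric
residue as a sum of local residues. The algorithms of \cite{CCD} and of
D'Andrea and Khetan \cite{DK} start from one element whose residue is known,
and those papers supply such elements for ample degrees. For semi-ample
degrees Khetan and Soprounov \cite[Theorem~1.1]{KS} found the following
construction.

\begin{Th}\label{T:main}
Let $\alpha_0,\dots,\alpha_n$ be semi-ample degrees, with polytopes
$P_0,\dots,P_n$, on a complete $n$-dimensional toric variety $X$. Suppose the
partitions $P_i\cap\Z^n=M_{i0}\sqcup\dots\sqcup M_{in}$, $0\le i\le n$,
satisfy
\begin{equation}\label{e:compat}
\sum_{j=0}^nM_{\e(j)j}\subset\inter\Big(\sum_{i=0}^nP_i\Big)
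\quad\text{for every permutation $\e$ of $\{0,\dots,n\}$.}
\end{equation}
Given complex coefficients $c=(c_{iu})$, put
$$f_{ij}=\sum_{u\in M_{ij}}c_{iu}t^u,\qquad f_i=\sum_{j=0}^nf_{ij},\qquad
h=\det(f_{ij}).$$
Then $h$ is supported in $\inter(\sum_iP_i)$, and so defines a homogeneous
polynomial $H$ of critical degree. Whenever the homogenizations
$F_0,\dots,F_n$ of the $f_i$ have no common zero on $X$, the toric residue
$\Res_F(H)$ is an integer determined by the polytopes and the partitions
alone.
\end{Th}

The statement in \cite{KS} also requires the minimal face through each point
of $M_{ij}$ to have a vertex in $M_{ij}$. We will not need this. The precise
form of the result, \cite[Theorem~6.9]{KS}, describes the integer by a
coloring that depends only on which of the $M_{ij}$ meet which faces. The
definitions are recalled in Section~\ref{S:colorings}.

\begin{Th}\label{T:cdeg}
The integer $\Res_F(H)$ is the combinatorial degree of the canonical facet
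coloring defined by the partitions.
\end{Th}

The only earlier proof we know of is that of \cite{KS}. It replaces the $F_i$
by monomials, using a two-sided form of the Global Transformation Law of
\cite{CCD}. The monomials are built from zero submatrices of coloring
matrices. To keep them from having a common zero, one blows $X$ up
barycentrically and chooses the submatrices canonically. The monomial residue
is then evaluated by a theorem of Soprounov \cite{Sop}, which in turn is
deduced from the local residue formula \cite[Theorem~0.4]{CCD}.

We apply the local residue formula directly to $H$, and only for simple zeros
on a smooth variety. The rows of $(f_{ij})$ sum to the $f_i$. Hence, at a
common zero of all the polynomials except $f_k$, the quotient $h/f_k$ is a
cofactor in which $f_k$ does not appear. So the residue does not depend on
$f_k$, and since $k$ is arbitrary it is constant. We compute the constant by
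letting $f_1,\dots,f_n$ degenerate to binomials. This proves
Theorem~\ref{T:main} with no transformation law, no monomial residues, and no
colorings, and it gives an explicit formula (Theorem~\ref{T:cells}). The
formula counts the preimages of a point under a piecewise linear map, and
Theorem~\ref{T:cdeg} follows from this.

The degeneration is the polyhedral homotopy of Huber and Sturmfels \cite{HS}.
Khovanskii \cite{Kh} used this method to compute the product of the roots of a
system, and Szenes and Vergne \cite{SV} applied tropical degenerations to the
toric residues of mirror symmetry. Our piecewise linear map is an average of
labelings, a device that goes back to Gale \cite{Gale}. The version with $n$
labelings and $n+1$ labels, and the accompanying estimate at the barycenter,
appear in the work of Frick, Houston-Edwards, and Meunier on fair division
\cite[Section~4]{FHM}.

Section~\ref{S:prelim} collects standard facts on residues and mixed
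subdivisions. Section~\ref{S:constant} shows that the residue is constant, and
Section~\ref{S:cells} computes it, which proves Theorem~\ref{T:main}.
Section~\ref{S:degree} proves Theorem~\ref{T:cdeg}, and
Section~\ref{S:conclusion} contains closing remarks.

\section{Preliminaries}\label{S:prelim}

We write $[n+1]=\{0,\dots,n\}$ and $\T=(\C^*)^n$. Interiors are taken in
$\R^n$. For a polytope $P$ and $v\in\R^n$, the face of $P$ on which
$\langle\,\cdot\,,v\rangle$ is minimal is denoted by $P^v$.

\subsection{Toric residue}
Let $W$ be the set of coefficient vectors $c$ for which the sets
$U_i=\{F_i\ne0\}$ cover $X$. The polynomial $H$ is the homogenization of $h$
divided by the product of the homogeneous variables. In torus coordinates the
form attached to $H$ in \cite{Cox, CCD} is
$$\omega=\frac{h}{f_0\cdots f_n}\,
\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.$$
It is regular on $U_0\cap\dots\cap U_n$ when $h$ is supported in
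$\inter(\sum_iP_i)$. For $c\in W$ it is then a \v Cech $n$-cocycle, and by
definition $\Res_F(H)=\Tr_X[\omega]$.

A toric resolution of singularities changes neither the $P_i$ nor $\omega$,
and the trace commutes with birational pull-back \cite[\S2]{CCD}. So we assume
from now on that $X$ is smooth.

The residue is continuous on $W$. Indeed, by the Dolbeault isomorphism it is a
fixed multiple of
$\int_X\bar\p\theta_1\wedge\dots\wedge\bar\p\theta_n\wedge\omega$, where
$\theta_0,\dots,\theta_n$ is a partition of unity with
$\supp\theta_i\subset U_i$ (see \cite[\S6 and Appendix]{Cox}). The integrand
is supported in the compact set $\bigcap_i\supp\theta_i$, and the same
$\theta_i$ serve for all nearby $c$.

We use the following special case of \cite[Theorem~0.4]{CCD}. It holds for any
$h$ supported in $\inter(\sum_iP_i)$.

\begin{Th}\label{T:local}
Let $c\in W$ and $k\in[n+1]$. Suppose the set
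$Z_k=\{x\in X: F_i(x)=0\text{ for all }i\ne k\}$ consists of simple zeros
lying in $\T$. Then
$$\Res_F(H)=(-1)^k\sum_{\xi\in Z_k}\frac{h(\xi)}{f_k(\xi)J_k(\xi)},\qquad
J_k=\det\Big(t_j\frac{\p f_i}{\p t_j}\Big)_{i\ne k,\ 1\le j\le n}.$$
\end{Th}

The $F_i$ move in linear systems without base points, and
$\dim(X\setminus\T)<n$. By Bertini's theorem there is therefore a non-empty
Zariski open set $G\subset W$ on which the hypothesis holds for every $k$. The
sets $Z_k$ may be empty.

\subsection{Mixed subdivisions}\label{S:mixed}
The reference for this subsection is \cite{HS}. Choose heights
$w_i:P_i\cap\Z^n\to\Z$ for $1\le i\le n$. For $v\in\R^n$ let $A_i(v)$ be the
set of $u\in P_i\cap\Z^n$ minimizing $\langle u,v\rangle+w_i(u)$. The
\emph{cells}
$$\sigma_v=\conv A_1(v)+\dots+\conv A_n(v)$$
form a polyhedral subdivision of $P'=P_1+\dots+P_n$. A cell determines its
sets $A_i(v)$, and passing to a face replaces them by subsets. We fix heights
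outside finitely many hyperplanes, so that $\dim\sigma_v=\sum_i(|A_i(v)|-1)$
for all $v$. In other words, each $\conv A_i(v)$ is a simplex with vertex set
$A_i(v)$, and $\sigma_v$ is their direct product.

A cell is \emph{mixed} if $|A_i(v)|\ge2$ for all $i$. In that case
$A_i(v)=\{u_i,u_i'\}$, the $n$ vectors $u_i'-u_i$ are linearly independent,
and $v$ is a rational vector determined by the cell. After scaling the heights
we may assume that $v\in\Z^n$ for all mixed cells.

\section{Independence of the coefficients}\label{S:constant}

Expanding the determinant and using \eqref{e:compat}, we see that $h$ is
supported in $\inter(\sum_iP_i)$ for every $c$. Thus $R(c)=\Res_F(H)$ is
defined on all of $W$.

\begin{Prop}\label{P:constant}
The function $R$ is constant.
\end{Prop}

\begin{proof}
Let $c\in G$. Add all the other columns of $(f_{ij})$ to column $0$, whose
entries become $f_0,\dots,f_n$. At a point of $Z_k$ only the entry $f_k$
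survives, so there $h=(-1)^kf_kD_k$ with
$D_k=\det(f_{ij})_{i\ne k,\ 1\le j\le n}$. By Theorem~\ref{T:local},
\begin{equation}\label{e:ratio}
R(c)=\sum_{\xi\in Z_k}\frac{D_k(\xi)}{J_k(\xi)},\qquad 0\le k\le n.
\end{equation}
The coefficients of $f_k$ do not occur on the right. So $R$ takes the same
value at two points of $G$ that differ in only one of the polynomials.

For a generic pair $(c,c')$ we can pass from $c$ to $c'$ by replacing the
polynomials one at a time, and all the intermediate vectors lie in $G$. Hence
$R(c)=R(c')$. By continuity this holds on all of $W\times W$.
\end{proof}

\section{Residues and mixed cells}\label{S:cells}

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$ and let $e_0=0$. We record
the partitions by the \emph{labels} $\lambda_i(u)=e_j$ for $u\in M_{ij}$. The
$i$-th rows of the determinants $D_0$ and $J_0$ are then, respectively,
\begin{equation}\label{e:rows}
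\sum_uc_{iu}t^u\,\lambda_i(u)\qquad\text{and}\qquad\sum_uc_{iu}t^u\,u .
\end{equation}

\begin{Def}
For a mixed cell $\sigma=[u_1,u_1']+\dots+[u_n,u_n']$ put
$$d_\sigma=\det(u_i'-u_i)_{i=1}^n,\qquad
\ell_\sigma=\det\big(\lambda_i(u_i')-\lambda_i(u_i)\big)_{i=1}^n.$$
The \emph{index} of $\sigma$ is the integer
$\ind\sigma=\sgn(d_\sigma)\,\ell_\sigma$.
\end{Def}

The next statement completes the proof of Theorem~\ref{T:main}.

\begin{Th}\label{T:cells}
We have $\Res_F(H)=\sum_\sigma\ind\sigma$, where $\sigma$ runs over the mixed
cells of $P_1+\dots+P_n$.
\end{Th}

\begin{proof}
Take $c\in G$ with no zero entry, and for $i\ge1$ replace $c_{iu}$ by
$c_{iu}s^{w_i(u)}$. The new vector lies in $G$ for $s=1$, hence for all but
finitely many $s\in\C^*$. By Proposition~\ref{P:constant} it suffices to find
the limit of \eqref{e:ratio}, with $k=0$, as $s\to0$.

Fix a mixed cell $\sigma=\sigma_v$. Substitute $t_j=s^{v_j}\tau_j$, and divide
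$f_i$ and both rows \eqref{e:rows} by $s^{\langle u_i,v\rangle+w_i(u_i)}$.
They become polynomial in $s$, and $D_0/J_0$ is unchanged. At $s=0$ the
equations read
\begin{equation}\label{e:binomial}
c_{iu_i}\tau^{u_i}+c_{iu_i'}\tau^{u_i'}=0,\qquad 1\le i\le n.
\end{equation}
This system has $|d_\sigma|$ roots in $\T$, because
$\tau\mapsto(\tau^{u_i'-u_i})_i$ is a covering of $\T$ of that degree. At each
root the rows \eqref{e:rows} equal
$$\beta_i\big(\lambda_i(u_i')-\lambda_i(u_i)\big)\quad\text{and}\quad
\beta_i(u_i'-u_i),\qquad\text{where }\beta_i=c_{iu_i'}\tau^{u_i'}\ne0.$$
So the root is simple and extends to a unique branch of $Z_0$ for small $s$.
Along this branch $D_0/J_0$ tends to $\ell_\sigma/d_\sigma$. Together the
branches coming from $\sigma$ contribute
$|d_\sigma|\,\ell_\sigma/d_\sigma=\ind\sigma$ to the limit.

The branches found in this way are distinct, since their leading terms are.
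There are no others. Indeed, the points of $Z_0$ are algebraic functions of
$s$, so they have Puiseux expansions $t_j=s^{v_j}(\tau_j+o(1))$ with
$v\in\Q^n$ and $\tau\in\T$. The lowest order terms of $f_i$ must cancel, that
is, $\sum_{u\in A_i(v)}c_{iu}\tau^u=0$. This forces $|A_i(v)|\ge2$ for all
$i$, so $\sigma_v$ is mixed and $\tau$ solves \eqref{e:binomial}.
\end{proof}

\begin{Example}
We take the matrix of \cite[Example~8.5]{KS},
$$(f_{ij})=\begin{bmatrix}a_0&a_1x&0\\ b_0&b_1x&b_2y\\ c_0&0&c_1xy
\end{bmatrix}.$$
Let all heights be zero except $w_2(1,1)=2$. The only mixed cell is
$\sigma=[(1,0),(0,1)]+[(0,0),(1,1)]$, with $d_\sigma=-2$ and $\ell_\sigma=-1$.
Its two branches contribute $1/2$ each, and the residue is $1$. If instead
$w_2(1,1)=-1$, there are two mixed cells, of indices $1$ and $0$.
\end{Example}

\section{Mixed cells and the combinatorial degree}\label{S:degree}

Let $\D=\conv(e_0,\dots,e_n)$, with barycentric coordinates $y_0,\dots,y_n$
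and barycenter~$b$. For $J\subset[n+1]$ put $y_J=\sum_{j\in J}y_j$, so that
$y_J(b)=|J|/(n+1)$. All $n$-dimensional polytopes carry the orientation of
$\R^n$.

\subsection{Canonical colorings}\label{S:colorings}
This subsection recalls from \cite{KS, Sop} the objects that appear in
Theorem~\ref{T:cdeg}. A \emph{facet coloring} $C$ of an $n$-dimensional
polytope $Q$ gives each facet a non-empty set of colors from $[n+1]$. It is
\emph{simplicial} if at every vertex some color is missing from all the facets
through that vertex. There is then a continuous map $\phi_C:\p Q\to\p\D$ such
that $y_j\circ\phi_C=0$ on every facet that has the color $j$. Its degree is
the \emph{combinatorial degree} $\cdeg(C)$.

For $v\ne0$ and $J\subset[n+1]$ let
$$N_v(J)=\{i\in[n+1]: M_{ij}\cap P_i^v\ne\emptyset\text{ for some }j\in J\}.$$
Call $J$ \emph{admissible} for $v$ if $|N_v(J)|<|J|$. In the language of
\cite{KS}, this says that the coloring matrix of $v$ has a zero submatrix with
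column set $J$ and $n+2-|J|$ rows. Neither $\emptyset$ nor $[n+1]$ is
admissible.

Let $P$ be an $n$-dimensional polytope whose normal fan refines those of
$P_0,\dots,P_n$. Then $N_v$ depends only on the face $\G=P^v$, so we may speak
of admissible sets for $\G$. Let $\hat P$ be a polytope whose normal fan is
the barycentric subdivision of that of $P$. Its facets correspond to the
proper faces of $P$: the facet with inner normal $v$ corresponds to $P^v$.
Facets have a common point exactly when the corresponding faces form a chain.

\begin{Def}
The (maximal) \emph{canonical facet coloring} of $\hat P$ gives the facet
corresponding to $\G$ the intersection $C(\G)$ of all inclusion-maximal
admissible sets for $\G$.
\end{Def}

The next lemma is contained in \cite[Section~6]{KS}. We include a proof, which
condenses the argument given there.

\begin{Lemma}\label{L:canonical}
Each $C(\G)$ contains an admissible set for $\G$, and the canonical facet
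coloring is simplicial.
\end{Lemma}

\begin{proof}
Let $\G=P^v$. If no set were admissible, Hall's marriage theorem would give a
permutation $\e$ and points $u_j\in M_{\e(j)j}\cap P_{\e(j)}^v$. Their sum
would minimize $v$ on $\sum_iP_i$, contrary to \eqref{e:compat}. Now let $J$
be a minimal and $K$ a maximal admissible set. The function
$\delta(I)=|I|-|N_v(I)|$ satisfies
$$\delta(J\cap K)+\delta(J\cup K)\ge\delta(J)+\delta(K)>0.$$
So $J\cap K$ or $J\cup K$ is admissible, and either way $J\subset K$. Hence
$J\subset C(\G)$.

A set admissible for a face is admissible for its subfaces. So for a chain
$\G_1\supset\dots\supset\G_r$ we can successively choose maximal admissible
sets $K_1\subset\dots\subset K_r$. Then every $C(\G_i)$ lies in
$K_r\ne[n+1]$.
\end{proof}

\subsection{The average of the labels}
Extend $\lambda_i$ affinely over each simplex $\conv A_i(v)$. By
Section~\ref{S:mixed} the formula
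$$\Lambda(p_1+\dots+p_n)=\frac1n\sum_{i=1}^n\lambda_i(p_i),\qquad
p_i\in\conv A_i(v),$$
defines a continuous map $\Lambda:P'\to\D$ that is affine on each cell.

\begin{Lemma}\label{L:preimage}
The set $\Lambda^{-1}(b)$ consists of one interior point of each mixed cell
$\sigma$ of non-zero index. The local degree of $\Lambda$ at this point is
$\ind\sigma$.
\end{Lemma}

\begin{proof}
Suppose $p=\sum_ip_i\in\sigma_v$ and $\Lambda(p)=b$. No $p_i$ belongs to
$A_i(v)$, for otherwise some barycentric coordinate of $\Lambda(p)$ would be
at least $1/n$. So $\sigma_v$ is mixed and $p$ is in its interior.

Given a mixed cell $\sigma$, form the graph on $[n+1]$ whose $i$-th edge joins
$j_i$ to $j_i'$, where $u_i\in M_{ij_i}$ and $u_i'\in M_{ij_i'}$. It has $n$
edges, so it is either disconnected or a tree. If it has a component
$J\ne[n+1]$ with $m$ edges, then $y_J\circ\Lambda=m/n$ on $\sigma$. Hence
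$\ell_\sigma=0$, and $b\notin\Lambda(\sigma)$ because $m/n\ne|J|/(n+1)$.

If the graph is a tree, the vectors $e_{j_i'}-e_{j_i}$ generate $\Z^n$, so
$\ell_\sigma=\pm1$. Thus $\Lambda|_\sigma$ is injective, and its determinant
$n^{-n}\ell_\sigma/d_\sigma$ has sign $\ind\sigma$. Deleting the $i$-th edge
leaves $m_i$ vertices on the side of $j_i$ and $m_i'$ on the side of $j_i'$.
Take $p_i=(m_i'u_i+m_iu_i')/(n+1)$. The branches of the tree at any vertex $j$
contain $n$ vertices in total, so $\sum_iy_j(\lambda_i(p_i))=n/(n+1)$. This
says that $\Lambda(\sum_ip_i)=b$.
\end{proof}

\subsection{Main theorem}
By Lemma~\ref{L:canonical}, Theorem~\ref{T:cdeg} is a special case of the
following statement, with $Q=\hat P$.

\begin{Th}\label{T:general}
Let $Q$ be an $n$-dimensional polytope whose normal fan refines those of
$P_0,\dots,P_n$. Let $C$ be a simplicial facet coloring of $Q$ such that the
colors of each facet $Q^v$ include a set admissible for $v$. Then
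$\Res_F(H)=\cdeg(C)$.
\end{Th}

\begin{proof}
Send the barycenter of each proper face $Q^v$ to the barycenter of $(P')^v$,
and extend linearly over the barycentric subdivision of $\p Q$. This gives a
map $g:\p Q\to P'$ with $g(Q^v)\subset(P')^v$ for all $v\ne0$.

We claim that the winding number of $\Lambda\circ g$ about $b$ is
$\sum_\sigma\ind\sigma$. If $\dim P'<n$ there are no mixed cells, $\Lambda$
misses $b$, and both numbers vanish because $P'$ is contractible. If
$\dim P'=n$, then $g:\p Q\to\p P'$ has degree one. Indeed, translate $Q$ and
$P'$ so that both have the origin in their interior. For $x\in Q^v$ the
functional $v$ is negative at $x$ and at $g(x)$, so the segment $[x,g(x)]$
misses the origin. The winding number is therefore the sum of the local
degrees of $\Lambda$ over $b$, and Lemma~\ref{L:preimage} gives the claim.

Now let $x$ lie on a facet $Q^v$, and let $J$ be an admissible set among the
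colors of this facet. Since $g(x)\in(P')^v$, each summand $p_i$ of $g(x)$ lies
in $P_i^v$. So do the vertices of its simplex that occur in $p_i$ with
positive weight. Hence $y_J(\lambda_i(p_i))=0$ unless $i\in N_v(J)$. As
$|J|\le n$, we get
$$y_J\big(\Lambda(g(x))\big)\le\frac{|J|-1}{n}<\frac{|J|}{n+1}=y_J(b).$$
Also $y_J(\phi_C(x))=0<y_J(b)$. So the straight-line homotopy from
$\Lambda\circ g$ to $\phi_C$ avoids $b$, and
$\cdeg(C)=\sum_\sigma\ind\sigma$. By Theorem~\ref{T:cells} this is
$\Res_F(H)$.
\end{proof}

\begin{Rem}
In \cite[Theorem~6.9]{KS} condition \eqref{e:compat} is imposed only on
vertices, and each $u\in M_{ij}$ has a vertex of its minimal face in $M_{ij}$.
This implies \eqref{e:compat}. For if a sum in \eqref{e:compat} minimized some
$v\ne0$ on $\sum_iP_i$, it would still do so after each summand was replaced
by such a vertex.
\end{Rem}

\section{Further Work and Conclusions}\label{S:conclusion}

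Theorem~\ref{T:cells} and the proof of Lemma~\ref{L:preimage} show that
$\Res_F(H)$ counts, with signs, the mixed cells of $P_1+\dots+P_n$ whose
labels form a spanning tree on $[n+1]$. The polytope $P_0$ and its partition
enter only through condition \eqref{e:compat}.

Khetan and Soprounov ask when partitions of residue $\pm1$ exist in dimension
three and higher. We do not address that question here. By the formula it
would be enough to find partitions satisfying \eqref{e:compat}, together with
heights, for which exactly one mixed cell gives a tree.

\end{document}
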